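# Kinks of a doped one-dimensional Bose insulator are free fermions at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons with contact repulsion in a 1D optical lattice, at densities just above a Mott plateau. For every interaction strength and every bounded lattice potential for which the plateau exists, we prove that the excess particles (kinks) have a finite, positive mass $m^*$, and that their energy density at doping $\delta$ is $\pi^2\hbar^2\delta^3/6m^*$ to leading order. This establishes the Pokrovsky-Talapov law, with its exact coefficient, from the continuum Hamiltonian and without perturbation theory in the couplings. It fixes the Calogero-Sutherland parameter of dilute kinks at $\lambda=1$, which excludes the supersolid and solid kink phases proposed for this regime.

---

Ultracold atoms confined to tubes realize a 1D Bose gas with tunable contact repulsion. In a commensurate lattice, a sufficiently repulsive gas locks into a Mott insulator even when the lattice is shallow [1,2]. The extent of this insulator has been mapped by Monte Carlo simulations and transport measurements [3].

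Atoms added to the insulator enter as kinks. Sine-Gordon theory predicts that dilute kinks are free fermions, so that the density has a square-root onset [4], and simulations are compatible with this [3]. Lazarides, Tieleman and Morais Smith [5] argued instead that fluctuations generate an inverse-square repulsion between kinks. The resulting Calogero-Sutherland model has a parameter $\lambda$ that grows with the lattice depth, giving a supersolid for $1<\lambda<2$ and a solid for $\lambda>2$. Rigorous results exist in other settings: a dilute gas above the empty vacuum [6], perturbed dimer models near their frozen phase [7], and finitely many random-cluster interfaces [8]. We know of none for kinks moving through an interacting Bose insulator.

In this Letter, we prove that *$\lambda=1$ throughout the Mott phase*. The only hypothesis is that the Mott gap is open.

Our argument has four stages. First, we represent two copies of the gas by loops and derive exact inequalities [Eqs. (4)–(10)]. Second, we show that a small ring determines the propagator of the insulator [Eqs. (11)–(16)]. Third, we prove that two kinks avoid each other [Eqs. (17)–(23)]. Finally, we construct the kink mass and obtain matching upper and lower bounds on the energy [Eqs. (24)–(30)]. The loops adapt those of quantum spin systems [9]. Path switching and the second-moment estimate come from the theory of random currents [10], and the comparison of a ring with its double cover follows Ref. [11].

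We set $\hbar^2/2m$ and the lattice period to one, and consider bosons on a ring of length $L$ with

$$H(p)=\sum_i\big[(-i\partial_i+p)^2+V(x_i)\big]+g\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

Here $V$ is bounded and 1-periodic, $0<g<\infty$, and $p$ is an auxiliary flux per unit length, omitted when zero. Ring lengths are always powers of two. Let $E_L(N,p)$ be the lowest eigenvalue, or the Perron-Frobenius eigenvalue if $p$ is imaginary. The energy density $e(n)=\lim E_L(nL)/L$ is convex. We assume that its one-sided derivatives $\mu_\pm$ at an integer $\nu\ge1$ satisfy $\Delta=\mu_+-\mu_->0$.

Let $\Omega_k$ be the ground state with $\nu L+k$ particles, and define

$$\mu_L=E_L(\nu L+1)-E_L(\nu L),\qquad \mathcal E_k=E_L(\nu L+k)-E_L(\nu L)-k\mu_L .$$

In terms of the Bose field $\psi$, let $a_j=\int_j^{j+1}\psi(x)\,dx$ and $b=L^{-1/2}\sum_ja_j$. The wave function of $k$ kinks is $\Phi_k(\mathbf j)=\langle\Omega_0|a_{j_1}\cdots a_{j_k}|\Omega_k\rangle$.

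**Theorem.** *The limit $D=\hbar^2/2m^*=\lim_{L\to\infty}\frac12\partial_p^2E_L(\nu L+1,p)|_{p=0}$ exists, and $0<D<\infty$. For each fixed $k$,*

$$\lim_{L\to\infty}L^2\mathcal E_k=\frac{\pi^2D}{3}\,k(k^2-1),\tag{2}$$

*and $\Phi_k/\sum\Phi_k$, viewed as a measure in $\mathbf y=\mathbf j/L$, converges weakly to a multiple of $\prod_{a<b}|\sin\pi(y_a-y_b)|$. In the thermodynamic limit, as $\delta\downarrow0$,*

$$e(\nu+\delta)=e(\nu)+\mu_+\delta+\frac{\pi^2D}{3}\,\delta^3+o(\delta^3).\tag{3}$$

A Calogero-Sutherland gas would have an extra factor $\lambda^2$ in both energies, and the power $\lambda$ on each sine [12].

Below, $\eta>0$ is arbitrarily small. The constants $c$, $C$ and those implied by $\lesssim$ may depend on $g,V,\nu,k,\eta$. "Negligible" means $O(L^{-\infty})$, that is, smaller than every power of $1/L$.

We begin with two independent copies of the gas, treating the copy label as a spin. At contact, a bosonic wave function is symmetric in the two spins. On bosonic states the total interaction therefore equals

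$$g\sum_{i<j}\delta(x_i-x_j)\big(1-\tfrac12J_{ij}\big),\qquad J=(|12\rangle+|21\rangle)(\langle12|+\langle21|).\tag{4}$$

Apply the Feynman-Kac formula and expand in $J$. A configuration consists of Brownian worldlines with a positive, spin-independent weight, together with *marks* placed on pair contacts with intensity $g/2$ per unit local time. At a mark, the two incoming half-lines are joined, and so are the two outgoing ones. Orient copy 1 forward in time and copy 2 backward. The matrix elements of $J$ then say that orientation is continuous through a mark, so each closed loop carries a factor 2. A common flux multiplies a configuration by an orientation-independent factor, which is a phase for real $p$ and positive for $p=ih$.

A field operator, at a point or smeared with a nonnegative function, starts or ends a worldline. We call it a *leg*. The legs $\psi_1^\dagger,\psi_2$ are sources, and $\psi_1,\psi_2^\dagger$ are sinks. A product $W$ of one amplitude from each copy is the total weight of the configurations in which every open path joins a source to a sink. An operator appearing identically in both copies may instead be treated as a joint between two worldlines. Since ground states are limits of $e^{-TH}b^{\dagger N}|{\rm vac}\rangle$, the representation also applies to expectations in $\Omega_0$.

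The weight of a configuration does not depend on which copies the legs belong to. Reversing the path that ends at a chosen leg $\alpha$ therefore gives the *exchange inequality*

$$W\le\sum_\beta W^{\alpha\beta}.\tag{5}$$

Here $\beta$ runs over the sinks if $\alpha$ is a source, and vice versa. In $W^{\alpha\beta}$, both legs have been moved to their opposite copies.

Two consequences are immediate. If copy 2 has no legs, iterating (5) shows that *every correlation function in $\Omega_0$ is at most its Wick expansion*. Also, $W_N=\langle{\rm vac}|b^Ne^{-TH(ih)}b^{\dagger N}|{\rm vac}\rangle$ obeys $W_{N+1}W_{N-1}\le2W_N^2$. Hence $E_L(N,ih)$ is convex in $N$.

Next, let $Z_N(\beta,p)={\rm Tr}_Ne^{-\beta H(p)}$ with $p$ real, and take $2N$ particles with periodic time. In a configuration with $n$ loops, suppose that $n_0$ of the $2^n$ orientations put $N$ particles in each copy. Then $Z_N(\beta,p)^2$ counts $n_0$. Swapping the copies once per period gives $Z_N(2\beta,p)$, which counts $2^n$ if all loops have even winding in time, and $0$ otherwise. If some loop has odd winding, reversing it shows that $n_0\le2^n-n_0$. In either case the two counts differ by at most $2^n-n_0$, so

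$$Z_N(\beta,p)^2-Z_N(2\beta,p)\le\sum_{j\ne0}Z_{N+j}(\beta,0)Z_{N-j}(\beta,0).$$

The left side is a sum over pairs of distinct levels. Letting $\beta\to\infty$ and using convexity, we find that the two lowest levels obey

$$E^{(0)}_L(N,p)+E^{(1)}_L(N,p)\ge E_L(N+1)+E_L(N-1).\tag{6}$$

Now fold a ring of length $2L$ onto one of length $L$, with the sheet as the spin. This produces two copies whose spins flip at the seam, which removes exactly the configurations containing a loop of odd spatial winding. A flux $\pi/L$ through copy 2 alone cancels the same configurations, by reversal of the odd loop, and only attaches signs to the others. Comparing traces gives

$$\min_{N+N'=M}\big[E_L(N,ih)+E_L(N',ih)\big]\le E_{2L}(M,ih),\qquad E_{2L}(N+N')\le E_L(N)+E_L(N',\pi/L).\tag{7}$$

In particular, $E_L(nL,ih)/L$, interpolated linearly in $n$, increases with $L$.

The response to flux is governed by the stiffness. Let $\Psi>0$ be the $N$-particle ground state, let $\langle\cdot\rangle_\Psi$ be the average with weight $\Psi^2$, and put $X=\sum x_i$. Define

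$$Q_L(N)=\min_u\langle|\nabla(X+u)|^2\rangle_\Psi\le N,\tag{8}$$

where $u$ is real, periodic and symmetric. Then

$$E_L(N,p)-E_L(N)\le p^2Q_L(N),\qquad E_L(N)-E_L(N,ih)\ge h^2Q_L(N).\tag{9}$$

The first bound uses the trial state $\Psi e^{ipu}$. For the second, a form of the current-fluctuation bound of Ref. [13], write the principal eigenfunction as $\Psi e^w$ and test its eigenvalue equation against $\Psi e^{-w}$. This gives $E_L(N)-E_L(N,ih)=\langle|\nabla(w-hX)|^2\rangle_\Psi$. Together, the two bounds identify $Q_L$ with $\frac12\partial_p^2E_L$ at $p=0$.

If $N/L$ is not an integer, take the minimizer $u$, which is invariant under lattice translations. The antiperiodic states $\Psi e^{\pm i\pi(X+u)/L}$ have different translation eigenvalues $e^{\pm i\pi N/L}$ [14]. Using them as trial states in (6) gives

$$E_L(N+1)-2E_L(N)+E_L(N-1)\le2\pi^2Q_L(N)/L^2\le2\pi^2N/L^2.\tag{10}$$

We turn to the insulator. By (10), the slope of $E_L$ changes by $O(1/L)$ per particle away from integer filling. The entire jump $\Delta$ must therefore occur at $N=\nu L$, and $\mu_L\to\mu_+$. Put

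$$\mathcal H=H-E_L(\nu L)-\mu_L(\hat N-\nu L)\ge0 .$$

For large $L$, convexity and (6) give $\mathcal H\ge\Delta/2$ on all states with $N<\nu L$ and on the excited states with $N=\nu L$.

*The stiffness of the insulator is negligible.* We use Kohn's picture of a localized center of mass [15]. For $\Psi=\Omega_0$, the gap gives ${\rm Var}\,f\le(2/\Delta)\langle|\nabla f|^2\rangle_\Psi$, so ${\rm Var}\,e^{2\pi iX/L}=O(1/L)$. For a suitable $y$, the function $d={\rm dist}(X/L-y,\mathbb Z)$ is thus at most $1/8$ with probability at least $1/2$. For $f=e^{\kappa(d-1/8)_+}-1$ we obtain

$$\tfrac12\langle f^2\rangle_\Psi\le{\rm Var}\,f\lesssim\kappa^2L^{-1}\big(\langle f^2\rangle_\Psi+1\big).$$

Taking $\kappa=c\sqrt L$ shows that $d\ge1/4$ has probability $O(e^{-c\sqrt L})$. In (8), choose $u=u(X)$ with $u'=-1$ where $d<1/4$ and $u'=1$ elsewhere. This makes $Q_L(\nu L)$ negligible. By (9), the diamagnetic inequality and $2\pi/L$-periodicity in $p$,

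$$0\le E_L(\nu L,p)-E_L(\nu L)=O(L^{-\infty})\quad\text{for all real }p.\tag{11}$$

By (6), the gap persists at every real flux. Summing (7) over successive doublings gives

$$E_L(\nu L)=Le(\nu)+O(L^{-\infty}),\qquad\mu_L=\mu_++O(L^{-\infty}).\tag{12}$$

Let $G_L(j,t)$ be the time-ordered imaginary-time propagator of the $a_j$ in $\Omega_0$. Let $b_p=L^{-1/2}\int e^{ip\{x\}}\psi(x)dx$, where $\{x\}$ is the fractional part. In the ground state of $H(p)$ with $\nu L$ particles, define $\tilde G_L(p,t)=\langle b_pe^{-t\mathcal H(p)}b_p^\dagger\rangle$ for $t\ge0$, and $\langle b_p^\dagger e^{t\mathcal H(p)}b_p\rangle$ for $t<0$. This function is $2\pi$-periodic in $p$. For $p\in2\pi\mathbb Z/L$ it is the Fourier transform of $G_L$.

*A small ring determines the propagator.* For $L\ge\ell$, real $p$, and $|t|$ at most a fixed power of $\ell$,

$$\tilde G_L(p,t)-\tilde G_\ell(p,t)=O(\ell^{-\infty}).\tag{13}$$

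It suffices to compare $L$ with $2L$. Represent both propagators by traces with $\beta=|t|+L^2$ and $2\nu L$ particles, using two copies for the ring $L$. Excited states are negligible because of the gap and the bound ${\rm Tr}\,e^{-\mathcal H}\le e^{CL}$ at this particle number. Energy shifts are negligible by (11) and (12). The two traces have the same weights and phases, except that the ring $2L$ omits configurations with a closed loop of odd winding. Their difference is thus at most the weight of those configurations at $p=0$. A flux $\pi/L$ through copy 2 cancels them without increasing the modulus of the others, yet by (11) it changes the trace negligibly. Their weight is therefore negligible, which proves (13).

Equation (13) implies $\sum_jG_L(j,t)\le\tilde G_L(0,0)\le C$. It also gives spatial decay. On the ring $\ell$, a complex change $\zeta$ of the flux is a form perturbation of size $\lesssim|\zeta|(\mathcal H+\ell)$ for $|\zeta|\le1$. By the gap and analytic perturbation theory [16], $\tilde G_\ell$ is analytic and $O(\ell)$ in the strip $|{\rm Im}\,p|\le c/[\ell(1+|t|)]$. Fourier inversion with $\ell\asymp L^{\eta/2}$, and the gap for negative times, show that

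$$G_L(j,t)\ \text{is negligible if}\quad|j|\ge L^\eta(1+|t|)\quad\text{or}\quad t\le-L^\eta.\tag{14}$$

To pass from cells to points, drop the repulsion felt by one particle. With $P_s$ the heat kernel, $f\ge0$ and $s\le2$, this gives the inequality of integral kernels

$$\psi(f)e^{-s\mathcal H}\le Ce^{-s\mathcal H}\psi(P_s*f).\tag{15}$$

Combining (15), its adjoint and the commutation relations, we get, in $\Omega_0$ and for $t\ge0$,

$$\begin{aligned}&\langle\psi^\dagger(x')e^{-t\mathcal H}\psi(x)\rangle\lesssim1,\qquad\langle\psi(x)e^{-t\mathcal H}b^\dagger\rangle\lesssim L^{-1/2},\\&\langle\psi(x')e^{-t\mathcal H}\psi^\dagger(x)\rangle\lesssim1+P_t(x-x')\mathbf 1_{t\le2}.\end{aligned}\tag{16}$$

By (14), the first of these, the hole propagator, is negligible when $t+|x-x'|\ge L^\eta$.

We now consider the kinks, through the nonnegative amplitudes

$$\phi_k(\mathbf j;t)=\langle\Omega_0|a_{j_1}\cdots a_{j_k}e^{-t\mathcal H}b^{\dagger k}|\Omega_0\rangle .\tag{17}$$

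At each time they satisfy

$$\begin{aligned}&\phi_k(\mathbf j)\lesssim L^{-(k-2)/2}\phi_2(j_1,j_2),\qquad\max\phi_k\le(k/L)^k\textstyle\sum\phi_k,\\&\phi_2(i,j)\le\phi_2(i,l)+\phi_2(l,j).\end{aligned}\tag{18}$$

For the first bound, apply (5) to $a_{j_3},\dots,a_{j_k}$ in turn, with copy 2 empty. For the others, put $\phi_k$ in both copies and apply (5) to $a_{j_1}$:

$$\phi_k(j_1,\mathbf z)\,\phi_k(\mathbf l)\le\sum_a\phi_k(l_a,\mathbf z)\,\phi_k(j_1,\mathbf l\setminus l_a).$$

Summing over $\mathbf l$ and using translation invariance gives $\phi_k(j_1,\mathbf z)\le(k/L)\sum_l\phi_k(l,\mathbf z)$, which we iterate over the variables. For $k=2$, summing over $l_2$ alone gives the triangle inequality. Letting $t\to\infty$ shows that the bound on the maximum also holds for $\Phi_k$.

*These amplitudes have a finite overlap with the ground state.* Give copy 1 an additional $k$ creation legs in the far past and $k$ annihilation legs in the far future. Each open path crosses time zero. Reversing the later part of each path, from one such crossing, inserts $k$ factors $\psi_2^\dagger\psi_1$ and moves the future legs to copy 2. Hence

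$$\int|\langle\Omega_0|\psi(x_1)\cdots\psi(x_k)|\Omega_k\rangle|^2d^kx\ge k!.$$

By (15) and (18), the left side is $\lesssim\max\Phi_k\sum\Phi_k\lesssim L^{-k}(\sum\Phi_k)^2$. It follows that

$$\langle\Omega_0|b^k|\Omega_k\rangle\ge c,\qquad L^{-k/2}\textstyle\sum\phi_k(\mathbf j;t)\ge ce^{-t\mathcal E_k}.\tag{19}$$

The central step is to show that *two kinks rarely meet*. Let $\phi(x,y;s)$ be $\phi_2$ with $\psi(x)\psi(y)$ in place of the cell operators. Let $\mathsf M$ be the loop measure with two legs $b^\dagger$ at time $0$ and two legs $b$ at time $T\le2L^6$. A configuration is *through* if both open paths run from $0$ to $T$, and *returning* otherwise. The Wick bound shows that $\mathsf M$ has total mass $O(1)$.

Let $\Lambda$ be the local time of contact between the two open paths. Assign the early legs to copy 1 and the late legs to copy 2, and insert $\psi_2^\dagger(x)^2\psi_1(x)^2$ at time $s$. Each open path then has two sources and must contain one of the two inserted sinks. Therefore

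$$\int_0^Tds\int_0^Ldx\,\phi(x,x;s)\,\phi(x,x;T-s)=2\,\mathsf M[\Lambda].\tag{20}$$

In a through configuration, the two paths traverse a contact in either the same or opposite time directions. In the first case, adding a mark produces a returning configuration whose paths share that mark. In the second, exchanging the futures of the two particles produces a returning configuration with a contact, and preserves the weight. Both operations are reversible. If $n$ counts shared marks, then

$$\mathsf M[\Lambda]=\mathsf M[Y;\text{returning}],\qquad Y=2\Lambda+2n/g .$$

We bound the second moment of $Y$. Its diagonal part is $\lesssim Y$. The remainder is an integral over two distinct shared points $z,z'$ in space-time. Cutting both paths at these points creates two creation and two annihilation legs at each. Each point is now joined to one early and one late leg, and two paths join $z$ to $z'$. Any orientation of these six paths bounds their weight by a product of two correlation functions, to which the Wick bound applies.

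If $|z-z'|\le L^\eta$, orient the four outer paths toward $z,z'$. Both $b^\dagger$ then lie in copy 1 and both $b$ in copy 2, so each must contract with a leg at $z$ or $z'$. By (16), this gives a factor $L^{-2}$. Two further contractions remain, and $P_t^2$ is locally integrable in space-time. Such pairs contribute $\lesssim TL\cdot L^{-2}\cdot L^{2\eta}$.

If $|z-z'|>L^\eta$, make all four legs at $z$ sources and all four at $z'$ sinks. Copy 1 then contains $b^\dagger$, $\psi^\dagger(z)^2$, $\psi(z')^2$ and $b$, so each of its Wick terms contains a propagator from $z$ to $z'$. Likewise, each term of copy 2 contains one from $z'$ to $z$. One of these two is a hole propagator, so such pairs are negligible.

The Cauchy-Schwarz inequality now gives $\mathsf M[\Lambda]^2\lesssim1+\mathsf M[\Lambda]+TL^{2\eta-1}$. Integrate (20) over its final time, from $0$ to $2T$, and use lattice periodicity. For $L\le T\le L^6$ we obtain

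$$\int_0^Tds\int_0^1dx\,\phi(x,x;s)\lesssim L^\eta(T/L)^{3/4}.\tag{21}$$

For comparison, noninteracting kinks would give $T/L$.

To extend (21) away from contact, use the equation of motion of $\psi(x)\psi(y)$. Its quartic terms obey $\langle\psi^\dagger(x)\psi(x)^2\psi(y)\cdots\rangle\lesssim\phi(x,y)+\phi(x,x)$, by (5) and (16). In the weak sense, therefore,

$$\partial_s\phi\ge\big[\partial_x^2+\partial_y^2-C-g\delta(x-y)\big]\phi-C\big[\phi(x,x)+\phi(y,y)\big].$$

Test this against $w(x-y)$, where $w(r)=\cosh[\kappa(2-|r|)]-1$ for $|r|\le2$ and $w=0$ otherwise. On its support, $w''=\kappa^2(w+1)-2\kappa\sinh(2\kappa)\delta(r)$. For a large constant $\kappa$, the integral of $\phi$ over $|x-y|\le2$ and $s\le T$ is then bounded by the contact integral plus an $O(1)$ term at $s=T$. Thus (21) extends to equal and adjacent cells. The triangle inequality in (18) gives

$$\int_0^T\phi_2(i,j;s)\,ds\lesssim(1+|i-j|)\,L^\eta(T/L)^{3/4}.\tag{22}$$

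By (19), the average of $\phi_2$ over $i,j$ is at least $cL^{-1}e^{-s\mathcal E_2}$. If $\mathcal E_2\le L^{-6}$, then (22) at $T=L^6$ would give $L^5\lesssim L^{19/4+\eta}$. Hence, for large $L$,

$$\mathcal E_2=E_L(\nu L+2)-2E_L(\nu L+1)+E_L(\nu L)>L^{-6}.\tag{23}$$

We can now construct the kink mass. By (6) and (23), the one-kink ground state on a ring $\ell$ has a gap of at least $\ell^{-6}$. Its energy is therefore even and analytic for complex $|p|\le c\ell^{-7}$, where it moves by $O(\ell^{-6})$. With $D_\ell=Q_\ell(\nu\ell+1)$, Cauchy's estimate gives, for $|p|\le\ell^{-8}$,

$$\varepsilon_\ell(p):=E_\ell(\nu\ell+1,p)-E_\ell(\nu\ell+1)=D_\ell p^2+O(\ell^{22}p^4).\tag{24}$$

For real $p$ in this range and $t\ge\ell^7$,

$$\tilde G_\ell(p,t)=Z_\ell(p)e^{-t\varepsilon_\ell(p)}+O(\ell^{-\infty}).\tag{25}$$

The residue $Z_\ell$ is analytic and $O(\ell)$ in the same disc as the energy, and $Z_\ell(0)\ge c$ by (19). It therefore stays bounded below for $|p|\le\ell^{-9}$.

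Compare the ratios $\tilde G(p,t+1)/\tilde G(p,t)$ on the rings $\ell$ and $2\ell$, at $t=(2\ell)^7$ and $p=\ell^{-M}$. Equations (13), (24) and (25) give $D_{2\ell}-D_\ell=O(\ell^{22-2M})$ for every large $M$. Thus $D_\ell=D+O(\ell^{-\infty})$ with $D$ finite. Since (10) and (23) imply $D_\ell\gtrsim\ell^{-4}$, we also have $D>0$.

For the upper bound on the energy, take a small $h$ and $\ell\asymp h^{-1/30}$. The insulator's energy is analytic for $|p|\le c/\ell$ and has negligible curvature, so $E_\ell(\nu\ell,ih)=\ell e(\nu)+o(h^3)$. By (24), adding a particle at this flux costs $\mu_+-Dh^2+o(h^3)$. Convexity and (7) then give, for $L\ge\ell$ and $0\le k\le L$,

$$E_L(\nu L+k,ih)\ge Le(\nu)+k(\mu_+-Dh^2)-L\,o(h^3).$$

Inserting this in (9) and (10), we find for $1\le k<L$

$$\mathcal E_{k+1}-2\mathcal E_k+\mathcal E_{k-1}\le\frac{2\pi^2}{L^2}\Big[Dk+\frac{\mathcal E_k}{h^2}+L\,o(h)\Big].\tag{26}$$

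Sum twice, using $\mathcal E_0=\mathcal E_1=0$ and the monotonicity of $\mathcal E_k$. Choosing $h=Ak/L$ with $A$ fixed yields

$$\Big(1-\frac{\pi^2}{A^2}\Big)\mathcal E_k\le\frac{\pi^2D\,k(k^2-1)}{3L^2}+o\Big(\frac{k^3}{L^2}\Big),\tag{27}$$

uniformly as $k/L\to0$. Letting $A\to\infty$ proves the upper bounds in both (2) and (3).

For the lower bound, fix $k\ge2$ and take $\ell\asymp L^{1/1000}$, $t_0=\ell^7$ and $r=L^{2/9}$. For a bounded symmetric function $f$ on $\mathbb Z_L^k$, put $v(f)=\sum f(\mathbf j)a^\dagger_{j_1}\cdots a^\dagger_{j_k}\Omega_0$. The Wick bound gives $\|v(f)\|\lesssim\|f\|_2$.

*Separated kinks propagate independently.* Suppose that the $k$ creation points are mutually more than $r/2$ apart, that the annihilation points are too, and that the elapsed time is at most $3t_0$. We claim that the $2k$-point function equals its Wick sum up to a negligible error. It is at most this sum. By (14), the only term that can matter is the one, if any, that matches all points within distance $r/4$. For the reverse bound, put one matched pair in copy 2 and the others in copy 1, and apply (5) to a leg of that pair. One resulting term is the full $2k$-point function. Every other term contains a propagator over a distance of at least $r/4$. Induction on $k$ proves the claim.

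Let $\nabla^2$ be the lattice Laplacian, with symbol $-\omega(\mathbf p)=-\sum_a(2-2\cos p_a)$. If $f$ vanishes whenever two points are within distance $r$, then

$$\big\|e^{-(t_0+1)\mathcal H}v(f)-e^{-t_0\mathcal H}v(f+D\nabla^2f)\big\|\lesssim\ell^{32}\|\nabla^4f\|_2+O(L^{-\infty}).\tag{28}$$

Indeed, write $\Pi(t)=\prod_a\tilde G_L(p_a,t)$. By the claim, the squared norm is, up to a negligible error, $k!\sum_{\mathbf p}|\hat f|^2q(\mathbf p)$, where

$$q=\Pi(2t_0+2)-2(1-D\omega)\Pi(2t_0+1)+(1-D\omega)^2\Pi(2t_0).$$

If all $|p_a|\le\ell^{-8}$, then (13), (24) and (25) give, again up to a negligible error,

$$q=\Pi(2t_0)\big(e^{-\sum_a\varepsilon_\ell(p_a)}-1+D\omega\big)^2\lesssim\ell^{44}\omega^4 .$$

Otherwise $|q|\lesssim1\lesssim\ell^{64}\omega^4$. This proves (28).

We apply (28) to free-fermion states. For distinct $m_a\in\mathbb Z+(k-1)/2$, let

$$S_{\mathbf m}(\mathbf j)=\det\big[e^{2\pi im_aj_b/L}\big]\,{\rm sgn}\prod_{a<b}\sin\frac{\pi(j_a-j_b)}{L}.$$

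This function is symmetric and periodic. Away from coincidences it satisfies $-\nabla^2S_{\mathbf m}=\omega_{\mathbf m}S_{\mathbf m}$, with $L^2\omega_{\mathbf m}\to4\pi^2\sum m_a^2$. Set $f=S_{\mathbf m}\prod_{a<b}\chi(|j_a-j_b|/r)$, where $\chi$ is a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

The cutoff acts in the layer where some pair is within $3r$. This layer has $O(rL^{k-1})$ points, and $|S_{\mathbf m}|\lesssim r/L$ on it. Hence $\nabla^2f=-\omega_{\mathbf m}f+R$, with $R$ supported on the layer and

$$|R|\lesssim(rL)^{-1},\qquad\|\nabla^4f\|_2\lesssim L^{k/2}r^{-5/2}L^{-3/2}=L^{k/2-2-1/18}.$$

Define $I(t)=L^{-k/2}\sum\bar f(\mathbf j)\phi_k(\mathbf j;t)$, which is $O(1)$. Pair (28) with the bounded vector $e^{-(t-t_0)\mathcal H}b^{\dagger k}\Omega_0$, and bound the layer term by (18). For $t\ge t_0$, this gives

$$\big|I(t+1)-(1-D\omega_{\mathbf m})I(t)\big|\lesssim\frac1{rL}\sum_{|j|\le3r}\phi_2(0,j;t)+\ell^{32}L^{-2-1/18}.\tag{29}$$

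Iterate (29) for $AL^2$ steps, with $A$ fixed. Choose the starting time in $[t_0,t_0+1]$ so that the sum over steps of the first error is at most its time integral. By (22), that error totals $O(rL^{\eta-1/4})=O(L^{\eta-1/36})$. The second error also totals $o(1)$. At the final time $t\simeq AL^2$, therefore,

$$|I(t)|\le Ce^{-D\omega_{\mathbf m}t}+o(1),\tag{30}$$

with $C$ independent of $A$.

Take $\mathbf m$ to be the Fermi sea. Then $L^2\omega_{\mathbf m}\to\pi^2k(k^2-1)/3$, and $S_{\mathbf m}$ is a constant times $\prod|\sin[\pi(j_a-j_b)/L]|$. By the maximum bound in (18), at least half of $\sum\phi_k$ comes from configurations with all distances above $cL$. Thus $|I(t)|\ge ce^{-t\mathcal E_k}$, by (19). Comparing with (30), and letting $L\to\infty$ and then $A\to\infty$, proves (2).

The wave function follows from the other choices of $\mathbf m$. By (2) and (6), the $k$-kink sector has a gap of at least $c/L^2$. Hence $e^{t\mathcal E_k}e^{-t\mathcal H}b^{\dagger k}\Omega_0$ lies within $O(e^{-cA})$ of its projection on $\Omega_k$. For excited $\mathbf m$, Eq. (30) gives $e^{t\mathcal E_k}|I(t)|\lesssim e^{-cA}+o(1)$. By (19), every weak limit of $\Phi_k/\sum\Phi_k$ is therefore orthogonal to all excited $S_{\mathbf m}$. Such a limit has a bounded density by (18), and the $S_{\mathbf m}$ form an orthogonal basis of the symmetric functions. It must therefore be proportional to the product of sines.

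It remains to pass to the thermodynamic limit. The function $F(\delta)=e(\nu+\delta)-e(\nu)-\mu_+\delta$ is nondecreasing, and (7) and (12) give $F(k/L)\ge\mathcal E_k/L-O(L^{-\infty})$. Fix $k_0$. For small $\delta$, choose $L$ so that $k=\lfloor\delta L\rfloor\in[k_0,2k_0)$. Then (2) yields

$$\liminf_{\delta\downarrow0}\frac{F(\delta)}{\delta^3}\ge\frac{\pi^2D}{3}\,\frac{k_0(k_0-1)}{(k_0+1)^2}.$$

Letting $k_0\to\infty$ proves (3) and completes the proof of the theorem.

These results can be tested through the equation of state. By convexity, (3) may be differentiated, and in physical units it gives

$$\delta\simeq\frac{\sqrt{2m^*(\mu-\mu_+)}}{\pi\hbar}.$$

Within the local-density approximation, this is the density profile at the edge of a Mott plateau in a trap. A Calogero-Sutherland gas would have an onset smaller by the factor $1/\lambda$, so an independent measurement of $m^*$ distinguishes the two pictures.

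Equation (10) also constrains densities far from the plateau. In a Luttinger liquid with velocity $v$ and parameter $K$, its left side is $\pi v/KL$, while $Q_L=vKL/2\pi$. It therefore reads $K\ge1$ at every noninteger filling, whereas the supersolid and solid of Ref. [5] require $K=1/\lambda<1$.

In summary, we have proved that dilute kinks above a Mott plateau have a finite, positive mass, the Tonks-Girardeau wave function and the free-fermion energy. This holds for every $g>0$ and every bounded lattice potential that opens the plateau. The kink mass depends on the lattice depth, but $\lambda$ does not. Our limits are taken at fixed $g$ and $V$, and we claim no uniformity as the Mott gap closes. We have not derived the long-distance correlation exponents at fixed $\delta>0$, so identifying (10) with a bound on those exponents still assumes Luttinger-liquid behavior.

---

[1] H. P. Büchler, G. Blatter and W. Zwerger, Phys. Rev. Lett. **90**, 130401 (2003).

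[2] E. Haller *et al.*, Nature **466**, 597 (2010).

[3] G. Boéris *et al.*, arXiv:1509.04742; G. E. Astrakharchik, K. V. Krutitsky, M. Lewenstein and F. Mazzanti, arXiv:1509.01424.

[4] V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. **42**, 65 (1979); H. J. Schulz, Phys. Rev. B **22**, 5274 (1980); F. D. M. Haldane, J. Phys. A **15**, 507 (1982).

[5] A. Lazarides, O. Tieleman and C. Morais Smith, arXiv:1103.1860.

[6] J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183.

[7] A. Giuliani, V. Mastropietro, B. Renzi and F. Toninelli, arXiv:2611.05516.

[8] L. D'Alimonte, arXiv:2307.14767.

[9] B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

[10] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel, arXiv:1801.04960; D. van Engelenburg and M. Lis, Commun. Math. Phys. **399**, 85 (2023).

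[11] N. Ruozzi, Adv. Neural Inf. Process. Syst. **25** (2012); P. Csikvári, J. Eur. Math. Soc. **19**, 1811 (2017).

[12] B. Sutherland, Phys. Rev. A **4**, 2019 (1971).

[13] T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

[14] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[15] W. Kohn, Phys. Rev. **133**, A171 (1964). The concentration estimate follows M. Gromov and V. D. Milman, Amer. J. Math. **105**, 843 (1983).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.
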